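\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\U}{{\cal U}}
\newcommand{\E}{{\cal E}}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{algorithm}{Algorithm}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Short Route to Densest Lattice Packings\\ of 3--Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Betke and Henk showed how to compute a densest lattice packing of any 3-polytope. We give a short, self-contained proof of their result, with the same bounds on the number of cases. A suitably chosen critical lattice is a \emph{strict} local minimum of the determinant on an affine space of dimension at most three, and such minima can be found by solving linear systems and equations in one variable. The facts needed from Minkowski's theory are proved along the way.
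\end{abstract}

\section{Introduction}

We work in $\R^3$, with inner product $\langle\cdot,\cdot\rangle$, Euclidean norm $|\cdot|$ and standard basis $e_1,e_2,e_3$. The convex bodies with nonempty interior which are symmetric about the origin form the class ${\cal K}_0^3$. For $K\in{\cal K}_0^3$ the norm with unit ball $K$ is written $f$. The faces of a polytope are its vertices, edges and facets.

Call a matrix $W\in\R^{3\times3}$, and likewise $W\Z^3$, \emph{admissible} for $K$ if $f(Wz)\ge1$ for all $z\in\Z^3\setminus\{0\}$. Such a matrix embeds $\Z^3$ as a discrete subgroup and is therefore nonsingular. It is a standard consequence of Mahler's selection theorem that $|\det W|$ attains a minimum $\Delta(K)$ on the admissible matrices \cite[Theorem 30.1]{Gr}. The minimizers and their lattices are called \emph{critical}. The translates of a convex body $P$ by a lattice $\Lambda$ form a packing exactly when no nonzero point of $\Lambda$ is interior to $P-P$. Hence the densest packing lattices of $P$ are the lattices $2B\Z^3$ with $B$ critical for $P_0=\frac12(P-P)$, and their density is
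\begin{equation}\label{density}
\delta^*(P)=\vol(P)/(8\Delta(P_0)).
\end{equation}

In 1904 Minkowski \cite{M} described how a critical lattice touches the boundary of $K$ and used this to settle the octahedron. Accounts of his method are given in \cite{GL,Z}, and further applications in \cite{H,DV}. Betke and Henk \cite{BH} turned the method into an algorithm which finds $\delta^*(P)$, and a lattice attaining it, for every 3-polytope $P$. If $P_0$ has $n$ facets, their algorithm considers $O(n^7)$ cases. For nearly spherical polytopes with facets of uniform shape they give the bound $O(n^{3/2})$ for the number of cases and $O(n^2)$ for the time needed to list them. This is the result we prove here (Theorem \ref{main}).

The proof in \cite{BH} has two heavy parts. It quotes Minkowski's theory, which rests on a classification of lattice octahedra and on a study of additional contact points leading to four cases. It then has to locate local minima of cubic polynomials which need not be isolated. This is done by a long case distinction with resultants and factorizations, followed by linear programming on the resulting families. Ahmadi and Zhang \cite{AZ} have since shown how to find local minima of cubics by semidefinite programming, but this concerns only the second part.

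We avoid both parts by asking for one well chosen critical lattice, and by recording the faces, of whatever dimension, which carry its contact points. In section 2 we prove the two facts of Minkowski that we need, by a parity argument and the triangle inequality. We deduce that some critical matrix is a strict local minimum on an affine space determined by six or seven faces. Section 3 bounds the number of choices of faces. In section 4 a single lemma, built on an idea of Wooley \cite{W}, locates the strict local minima of any polynomial. It also yields the algebraic theorem \cite[Theorem 4.1]{BH} in a few lines. The algorithm is assembled in section 5.

Our algorithms use exact real numbers. The permitted operations are arithmetic, comparisons, integer parts and finding the real roots of a polynomial in one variable. All of them are effective for algebraic input.

\section{Contact conditions for critical lattices}

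We begin with the local argument behind Swinnerton-Dyer's lower bound \cite{SD} for the number of contacts.

\begin{lemma}\label{dimension}
If a nonsingular matrix $B$ is a local minimum of $|\det|$ on an affine subspace ${\cal S}\subset\R^{3\times3}$, then $\dim{\cal S}\le3$.
\end{lemma}

\begin{proof}
The matrices $XB$ with $X$ symmetric form a 6-dimensional space. So if $\dim{\cal S}\ge4$, then ${\cal S}$ contains a line $B+tXB$ with $X\neq0$ symmetric. Let $\lambda_i$ be the eigenvalues of $X$. Near $t=0$ the function
\[
\log|\det(B+tXB)|=\log|\det B|+\textstyle\sum_i\log(1+t\lambda_i)
\]
is strictly concave, so it has no local minimum there.
\end{proof}

Minkowski's \emph{test sets} $\U^j$ and the accompanying sets $\E^j$ are
\begin{align*}
\U^1&=\{e_1,e_2,e_3\}\cup\{e_i-e_k: i<k\}, & \E^1&=\{(-1,1,1),(1,-1,1),(1,1,-1)\},\\
\U^2&=\{e_1,e_2,e_3\}\cup\{e_i+e_k: i<k\}, & \E^2&=\{(1,1,1)\},\\
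\U^3&=\U^2\cup\E^2, & \E^3&=\emptyset.
\end{align*}

\begin{lemma}[Minkowski]\label{contacts}
Every $K\in{\cal K}_0^3$ has a critical matrix $B$ with $B\U^1\subset\bd K$ or $B\U^2\subset\bd K$.
\end{lemma}

\begin{proof}
It suffices to treat strictly convex bodies. Indeed, the norms $f+\varepsilon|\cdot|$ are strictly convex, and their critical determinants are at most $\Delta(K)$. The matrices $B_\varepsilon$ which the lemma provides for them have their columns in $K$. As $\varepsilon\to0$, a subsequence with a fixed test set converges, and its limit has the required properties.

So let $K$ be strictly convex, let $\Lambda=B\Z^3$ be critical, and put $M=\Lambda\cap\bd K$.

\smallskip
(1) \emph{$M$ contains at least six pairs $\pm x$.} Let the pairs be $\pm Bz^1,\dots,\pm Bz^k$, and let $H_i$ be a supporting plane of $K$ at $Bz^i$. There is a $\mu>1$ with $f\ge\mu$ at all other nonzero points of $\Lambda$. For $W$ near $B$ we have $f(Wz)\ge f(Bz)/\mu$ for all $z$. Thus all matrices near $B$ in the space $\{W: Wz^i\in H_i,\ 1\le i\le k\}$ are admissible. This space has dimension at least $9-k$, and Lemma \ref{dimension} gives $k\ge6$.

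\smallskip
(2) \emph{Different pairs lie in different nonzero classes of $\Lambda/2\Lambda$.} Otherwise $x/2$ or $(x+y)/2$, for some $x,y\in M$ with $y\ne\pm x$, is a nonzero lattice point in the interior of $K$.

\smallskip
(3) \emph{If $a,b,c\in M$ are independent modulo $2\Lambda$, they form a basis of $\Lambda$.} They span a sublattice $\Lambda'$ of odd index. If $\Lambda'\neq\Lambda$, take $x\in\Lambda$ of odd prime order $q$ modulo $\Lambda'$. Reduce each of $x,2x,\dots,(q-1)x$ modulo $\Lambda'$ to a point $\alpha a+\beta b+\gamma c\neq 0$ with $|\alpha|,|\beta|,|\gamma|<\frac12$. Each coefficient either is always $0$ or runs through $\pm\frac1q,\dots,\pm\frac{q-1}{2q}$. Its mean absolute value is thus at most $\frac{q+1}{4q}\le\frac13$. So one of these lattice points has $|\alpha|+|\beta|+|\gamma|\le1$. It lies in $\conv\{\pm a,\pm b,\pm c\}$ and is not a vertex. By strict convexity it is interior to $K$, a contradiction.

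\smallskip
(4) Take one vector from each of six pairs in $M$. They represent all but one of the seven points of the projective plane over the field with two elements. Call three of them a \emph{line} if their sum lies in $2\Lambda$. There are four lines, any two share exactly one vector, and by (3) every other triple is a basis of $\Lambda$.

Consider two lines $\{a,b,b'\}$ and $\{a,c,c'\}$. In the basis $a,b,c$ we have
\[
b'=(*,\pm1,s),\qquad c'=(*,t,\pm1),\qquad s,t\text{ even},
\]
where the entries $\pm1$ arise because $\{a,b',c\}$ and $\{a,b,c'\}$ are bases. Since $\{a,b',c'\}$ is a basis as well, $\pm1-st=\pm1$. As $4$ divides $st$, we get $st=0$. So one of any two lines is linearly dependent over $\R$, and there is a line $L$ such that the other three are linearly dependent.

The three vectors $b^1,b^2,b^3$ outside $L$ are not a line, so they form a basis. The line through $b^i$ and $b^k$ meets $L$ in a real linear combination of $b^i$ and $b^k$. This vector can replace either $b^i$ or $b^k$ in the basis, so both coefficients are $\pm1$. Thus $b^i+\sigma_{ik}b^k\in M$ for $i<k$, with signs $\sigma_{ik}$. Two of the three signs agree. If the third is different, we reverse the basis vector common to these two. Then all three signs agree, and $(b^1,b^2,b^3)$ is the required matrix.
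\end{proof}

The next proof extends the triangle inequality estimates in \cite[Lemma 2.3]{BH} to all lattice points.

\begin{lemma}[Minkowski]\label{test}
Let $K\in{\cal K}_0^3$ and $j\in\{1,2,3\}$. A matrix $W$ is admissible if
\begin{equation}\label{criterion}
f(Wu)=1\ \text{ for }u\in\U^j\qquad\text{and}\qquad f(Wv)\ge1\ \text{ for }v\in\E^j.
\end{equation}
\end{lemma}

\begin{proof}
Let $x=Wz$ with $z\in\Z^3\setminus\{0\}$. We write $x$ as a combination of vectors of norm $1$. Then $f(x)$ is at least the absolute value of the first coefficient minus those of the others.

Let $j=1$. The points $We_1,We_2,We_3,0$ have mutual distances $1$. Calling them $p_1,\dots,p_4$ in a suitable order, we have $x=\sum z_ip_i$ with integers $z_1\ge\dots\ge z_4$ of sum $0$, and $z_1\geq1$. Passing to $-x$ if necessary, we may assume $z_2\ge0$. According as $z_3\ge0$ or $z_3<0$ we use
\begin{align*}
x&=(z_1+z_2+z_3)(p_1-p_4)+z_2(p_2-p_1)+z_3(p_3-p_1), & f(x)&\ge z_1,\\
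x&=(z_1+z_2)(p_1-p_4)+z_2(p_2-p_1)+z_3(p_3-p_4), & f(x)&\ge z_1+z_3.
\end{align*}
The integer $z_1+z_3=\frac12\big((z_1-z_2)+(z_3-z_4)\big)$ is positive unless $z_1=z_2$ and $z_3=z_4$. In that case $x$ is a nonzero integer multiple of $p_1+p_2-p_3-p_4\in\pm W\E^1$.

Let $j\ge2$ and $w_i=We_i$. By symmetry we may assume $z_1\ge z_2\ge z_3$ and $z_2\ge0$. If $z_1=z_2=z_3$, then $x$ is a nonzero integer multiple of $w_1+w_2+w_3$. The remaining cases are $z_3<0$, or $z_1>z_2\geq z_3\ge0$, or $z_1=z_2>z_3\ge0$. Here we use, respectively,
\begin{align*}
x&=(z_3-z_1-z_2)w_3+z_1(w_1+w_3)+z_2(w_2+w_3), & f(x)&\ge -z_3,\\
x&=z_1w_1+(z_2-z_3)w_2+z_3(w_2+w_3), & f(x)&\ge z_1-z_2,\\
x&=z_1(w_1+w_2)+z_3w_3, & f(x)&\ge z_1-z_3.
\end{align*}
In every case $f(x)\ge1$.
\end{proof}

Now let $P\in{\cal K}_0^3$ be a polytope. A \emph{selection of kind $j$} is a family ${\cal G}=(G_u)_{u\in\U^j}$ of faces of $P$. It determines the affine space
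\[
{\cal S}({\cal G})=\{W\in\R^{3\times3}: Wu\in\aff G_u\text{ for all }u\in\U^j\}.
\]
We say that $W$ \emph{realizes} ${\cal G}$ if $W$ is admissible and $Wu\in G_u$ for all $u\in\U^j$.

\begin{theorem}\label{strict}
For every polytope $P\in{\cal K}_0^3$ there are a selection ${\cal G}$ and a critical matrix $B$ realizing it, such that $B$ is a strict local minimum of $|\det|$ on ${\cal S}({\cal G})$. In particular, $\dim{\cal S}({\cal G})\le3$.
\end{theorem}

\begin{proof}
Let ${\cal C}_j$ be the compact set of critical matrices $B$ with $B\U^j\subset\bd P$. By Lemma \ref{contacts} there is a largest $j$ with ${\cal C}_j\ne\emptyset$. Choose $B=(b^1,b^2,b^3)\in{\cal C}_j$ of maximal Euclidean norm in $\R^9$.

We have $f(Bv)>1$ for all $v\in\E^j$, because equality would give ${\cal C}_3\ne\emptyset$. For $j=2$ this is clear. For $j=1$ we may permute the columns so that $f(b^1+b^2-b^3)=1$, and then $(b^1-b^3,\,b^2,\,b^3-b^2)\in{\cal C}_3$.

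For $u\in\U^j$ let $G_u$ be the face containing $Bu$ in its relative interior. All $W$ in a small open ball $\Omega$ of ${\cal S}({\cal G})$ about $B$ satisfy $Wu\in G_u$ for $u\in\U^j$ and $f(Wv)>1$ for $v\in\E^j$. They are admissible by Lemma \ref{test}. So $|\det W|\ge\Delta(P)$ on $\Omega$, with equality only if $W\in{\cal C}_j$.

Suppose that equality holds for some $W\ne B$ in $\Omega$. As $\det$ has constant sign on $\Omega$, the polynomial $\det(B+t(W-B))-\det B$ has double zeros at $t=0$ and $t=1$. Its degree is at most three, so it vanishes identically. Hence $B\pm t(W-B)\in{\cal C}_j$ for small $t>0$, and one of these two matrices has larger norm than $B$. This contradiction proves strictness. The last assertion is Lemma \ref{dimension}.
\end{proof}

The observation on cubics with two double zeros also appears in \cite[Lemma 4.2]{BH} and in \cite{AZ}.

\section{Restricting the choice of faces}

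A polytope $P\in{\cal K}_0^3$ with $n$ facets has $O(n)$ faces by Euler's formula, and hence $O(n^7)$ selections. This is all that the correctness of the algorithm requires. To discard most selections we follow \cite{BH} in using the linear relations within a test set.

Let $s$ be the largest diameter of a facet and let $\rho$ be the inradius of $P$. Fix a point $x_G$ in each face $G$. Put $\sigma=-1$ for selections of kind $1$ and $\sigma=1$ otherwise, and write $x_u$ for $x_{G_u}$. If $W$ realizes ${\cal G}$, then $|Wu-x_u|\le s$ and $|W(e_1+e_2+e_3)|\ge\rho$. Therefore
\begin{align}
|x_{e_i}+\sigma x_{e_k}-x_{e_i+\sigma e_k}|&\le3s &&\text{for }i<k,\label{c1}\\
|x_{e_1}+x_{e_2}+x_{e_3}|&\ge\rho-3s &&\text{if }j\ge2,\label{c2}\\
|x_{e_1}+x_{e_2}+x_{e_3}-x_{e_1+e_2+e_3}|&\le4s &&\text{if }j=3.\label{c3}
\end{align}
The following procedure lists all selections of kind $j$ with these properties.

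\begin{algorithm}\label{list}\hfill
\begin{enumerate}
\item[{\rm L1.}] Store the points $x_G$ in a cubical grid of mesh $s$.
\item[{\rm L2.}] For each pair of faces $G,H$ read off from the grid the set $L(G,H)$ of faces $F$ with $|x_G+\sigma x_H-x_F|\le3s$. Put $N(G)=\{H: L(G,H)\ne\emptyset\}$.
\item[{\rm L3.}] For each face $G_{e_1}$ and all $G_{e_2},G_{e_3}\in N(G_{e_1})$ test $L(G_{e_2},G_{e_3})\ne\emptyset$ and, if $j\geq 2$, condition \eqref{c2}. Complete each surviving triple in all ways by faces $G_{e_i+\sigma e_k}\in L(G_{e_i},G_{e_k})$ and, if $j=3$, by a face satisfying \eqref{c3}.
\end{enumerate}
\end{algorithm}

As in \cite{BH}, the facets of $P$ are said to have \emph{$c$-uniform shape} if their smallest inradius is at least $c$ times their largest circumradius. The hypotheses and bounds below are those of \cite[Theorem 3.1]{BH}.

\begin{theorem}\label{count}
Fix $c>0$. Let $P$ run through a sequence of polytopes in ${\cal K}_0^3$ which have facets of $c$-uniform shape and converge to the unit ball in the Hausdorff metric. Then Algorithm {\rm\ref{list}} lists $O(n^{3/2})$ selections and takes time $O(n^2)$.
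\end{theorem}

\begin{proof}
Every facet contains a disc of radius $cs/2$. Hence $s\to0$, all facets have area of order $s^2$, and $n$ is of order $s^{-2}$. Moreover,
\begin{equation}\label{sparse}
\text{a set of diameter $O(s)$ contains $x_G$ for only $O(1)$ faces $G$.}
\end{equation}
Indeed, the facets meeting such a set lie in a ball of radius $O(s)$, within which $\bd P$ has area $O(s^2)$ by convexity. So there are $O(1)$ of them, and each face is the intersection of the facets containing it. It follows that all sets $L(G,H)$ have bounded size, and that L1 and L2 take time $O(s^{-3}+n^2)=O(n^2)$.

The function $h(x)=f(x)^2-|x|^2$ has a Lipschitz constant $\eta=o(1)$ on the ball $|x|\le3$. To see this, let $a$ be the gradient of the piecewise linear function $f$ at a unit vector $x$. Then $|a|\le1/\rho=1+o(1)$ and $\langle a,x\rangle=f(x)=1+o(1)$, so $a=x+o(1)$ uniformly. By homogeneity $\nabla h=o(1)$ on the ball, wherever it is defined.

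Let $x=x_G$ and $y=x_H$ with $H\in N(G)$. Then $f(x)=f(y)=1$ and $f(x+\sigma y)=1+O(s)$, whence
\begin{equation}\label{gram}
|x|=1+o(1),\qquad |y|=1+o(1),\qquad \langle x,y\rangle=-\sigma/2+o(1).
\end{equation}
Let $y'$ belong to a second face in $N(G)$, and put $w=y-y'$. The Lipschitz bound gives $|y|^2-|y'|^2=O(\eta|w|)$ and $|x+\sigma y|^2-|x+\sigma y'|^2=O(s+\eta|w|)$. Expanding, we find
\begin{equation}\label{ortho}
\langle y+y',w\rangle=O(s+\eta|w|),\qquad \langle x,w\rangle=O(s+\eta|w|).
\end{equation}

Divide space into $O(1/s)$ wedges of angle at most $s$ about the axis $\R x$. If $y,y'$ lie in the same wedge, the component of $w$ orthogonal to $\lin\{x,y+y'\}$ is $O(s)$. By \eqref{gram}, $x$ and $\frac12(y+y')$ are nearly unit vectors at an angle near $\pi/3$ or $2\pi/3$. So \eqref{ortho} bounds the other component, and $|w|=O(s+\eta|w|)$, that is, $|w|=O(s)$. Now \eqref{sparse} yields $\#N(G)=O(1/s)=O(\sqrt n)$. Thus L3 inspects $O(n^2)$ triples, and each has $O(1)$ completions. It remains to count the survivors.

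If $\sigma=1$, then \eqref{gram} gives $|x_{e_1}+x_{e_2}+x_{e_3}|^2=o(1)$, so eventually no triple passes \eqref{c2}. If $\sigma=-1$, it gives $|\det(x_{e_1},x_{e_2},x_{e_3})|=1/\sqrt2+o(1)$. Fix one of the $O(n^{3/2})$ pairs $G_{e_1},G_{e_2}$, and let $y,y'$ be two possible points $x_{e_3}$ on the same side of $\lin\{x_{e_1},x_{e_2}\}$. The bounded vectors $x_{e_1},x_{e_2},y+y'$ have determinant $\pm\sqrt2+o(1)$, and by \eqref{ortho} their inner products with $w=y-y'$ are $O(s+\eta|w|)$. Again $|w|=O(s)$, so there are $O(1)$ choices for $G_{e_3}$.
\end{proof}

\noindent\textbf{Remark.} The count in \cite{BH} is made by intersecting two spherical belts. For $\sigma=1$ these belts are tangent, which is the reason for adding condition \eqref{c2}.

\section{Locating the strict local minima}

Wooley \cite{W} bounded the number of nonsingular solutions of a system of congruences by means of an algebraic relation between the equations and one coordinate; see also \cite{BSVX}. The first half of the next proof is his dimension count. In the second half a linear perturbation takes the place of his lifting argument, so that no assumption of nonsingularity is needed.

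\begin{lemma}\label{roots}
Let $p\in\R[x_1,\dots,x_r]$ have degree at most $d+1$, where $r,d\ge1$. For each $i$, solving one linear system of size depending only on $r$ and $d$ yields a nonzero polynomial $\varphi_i$ in one variable, of degree at most $d^r$, such that $\varphi_i(m_i)=0$ for every strict local extremum $m$ of $p$.
\end{lemma}

\begin{proof}
Let $g=(g_1,\dots,g_r)=\nabla p$ and $g^\alpha=g_1^{\alpha_1}\cdots g_r^{\alpha_r}$. Consider the products $x_i^kg^\alpha$ with $0\le k\le d^r$ and $|\alpha|=\alpha_1+\dots+\alpha_r\le l$. There are $(d^r+1)\binom{l+r}{r}$ of them, and they lie in a space of dimension $\binom{dl+d^r+r}{r}$. The ratio of these numbers tends to $1+d^{-r}$ as $l\to\infty$. Fix $l$ so that it exceeds $1$. Linear algebra then gives an identity
\begin{equation}\label{relation}
\sum_\alpha A_\alpha(x_i)\,g(x)^\alpha=0,\qquad \deg A_\alpha\le d^r,
\end{equation}
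in which not all $A_\alpha$ vanish. Let $\nu$ be the least value of $|\alpha|$ with $A_\alpha\ne0$, and let $\varphi_i$ be any nonzero $A_\alpha$ with $|\alpha|=\nu$.

Suppose that $m$ is the unique minimizer of $p$ on a closed ball about $m$; maxima are treated alike. For $y\in\R^r$ and $t>0$ let $x(t)$ minimize $p-t\langle y,\cdot\rangle$ on this ball. Then $x(t)\to m$ as $t\to0$. So for small $t$ the point $x(t)$ is interior, and $g(x(t))=ty$. Substitute $x(t)$ in \eqref{relation}, divide by $t^\nu$ and let $t\to0$. This gives
\[
\sum_{|\alpha|=\nu}A_\alpha(m_i)\,y^\alpha=0 .
\]
Since $y$ is arbitrary, $\varphi_i(m_i)=0$.
\end{proof}

Let $Z(p)$ be the product of the sets of real roots of $\varphi_1,\dots,\varphi_r$. It is finite and contains every strict local extremum of $p$. For $r=0$ we let $Z(p)$ be the single point of $\R^0$. For a cubic in at most three variables, $\deg\varphi_i\le8$.

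\medskip
\noindent\textbf{Remark.} A much smaller linear system suffices, although we do not need this. By Perron's theorem \cite[Satz 57]{P}, any $r+1$ polynomials in $r$ variables of positive degrees $d_0,\dots,d_r$ satisfy a nontrivial relation of degree at most $d_0\cdots d_r$, the $k$-th polynomial having weight $d_k$. For a cubic in three variables one may therefore use only the $105$ products $x_i^kg^\alpha$ with $k+2|\alpha|\le8$.

\medskip
The packing problem needs nothing beyond Lemma \ref{roots}. We note that the lemma also gives \cite[Theorem 4.1]{BH}, which is the case $\deg p\le3$ of the following statement.

\begin{corollary}
For $p\in\R[x_1,x_2,x_3]$ let $V=\{x\in\R^3:\nabla p(x)=0\}$. One can compute a finite family of affine subspaces contained in $V$ which includes every connected component of $V$ that is an affine subspace.
\end{corollary}

\begin{proof}
Put $q=|\nabla p|^2$. For each of the $27$ flats $F$ obtained by fixing some (possibly none) of the coordinates at $0$ or $1$, compute $Z(q|_F)\subset F$. List those affine hulls of at most four of the resulting points on which $q$ vanishes identically.

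Let $C$ be a component of $V$ which is an affine subspace of dimension $k$. Some $k$ of the coordinates map $C$ bijectively onto $\R^k$. Fixing them at the origin and at the unit vectors of $\R^k$ gives $k+1$ of our flats $F$. Each meets $C$ in one point, and these points span $C$. A real algebraic set has finitely many components \cite[Theorem 2.4.5]{BCR}, so $C$ is open in $V$. Each of the $k+1$ points is thus an isolated zero, and hence a strict local minimum, of the corresponding $q|_F$. Therefore $C$ is on the list.
\end{proof}

\section{Densest lattice packings of 3--polytopes}

\begin{algorithm}\label{final}\hfill

\noindent{\rm Input:} A 3-polytope $P$, given by its vertices or by its facet planes.

\noindent{\rm Output:} A densest packing lattice of $P$ and $\delta^*(P)$.
\begin{itemize}
\item Compute the faces of $P_0=\frac12(P-P)$. For $j=1,2,3$ apply Algorithm {\rm\ref{list}} to $P_0$, and for each selection ${\cal G}$ listed do the following.
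\begin{enumerate}
\item[{\rm S1.}] Solve the linear equations defining ${\cal S}({\cal G})$. If this space is empty or has dimension greater than $3$, skip ${\cal G}$. Otherwise parametrize it affinely as $W(x)$, $x\in\R^r$, with $r=\dim{\cal S}({\cal G})$.
\item[{\rm S2.}] Compute $Z(p)$ for $p(x)=\det W(x)$.
\item[{\rm S3.}] Keep the matrices $W(x)$, $x\in Z(p)$, which satisfy \eqref{criterion}.
\end{enumerate}
\item Choose a kept matrix $B$ with $|\det B|$ least. Return $2B\Z^3$ and $\vol(P)/(8|\det B|)$.
\end{itemize}
\end{algorithm}

\begin{theorem}\label{main}
For every 3-polytope $P$, Algorithm {\rm\ref{final}} returns a densest packing lattice and its density $\delta^*(P)$. If $P_0$ has $n$ facets, it treats $O(n^7)$ selections, each with a bounded number of operations and of evaluations of the norm of $P_0$. For the polytopes of Theorem {\rm\ref{count}} it treats only $O(n^{3/2})$ selections, and these are found in time $O(n^2)$.
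\end{theorem}

\begin{proof}
By Lemma \ref{test} every kept matrix is admissible for $P_0$. Let $B$ and ${\cal G}$ be given by Theorem \ref{strict} for $P_0$. Since $B$ realizes ${\cal G}$, this selection satisfies \eqref{c1}--\eqref{c3} and is listed. It is not skipped in S1. The matrix $B$ is a strict local extremum of $\det$ on ${\cal S}({\cal G})$, so by Lemma \ref{roots} it equals $W(x)$ for some $x\in Z(p)$. It satisfies \eqref{criterion} and is kept. Hence the least value of $|\det|$ on the kept matrices is $\Delta(P_0)$, and \eqref{density} applies.

The linear systems in S1 and S2 have bounded size, and $\#Z(p)\le8^3$. The bounds on the selections were obtained in section 3.
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item[a)] Betke and Henk choose facets only. Admitting edges and vertices costs a constant factor in the bounds, and it is what makes the minimum in Theorem \ref{strict} strict. As in \cite{BH}, one may drop a selection before S1 if the linear conditions $Wu\in G_u$ are infeasible.
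\item[b)] The table for the regular and Archimedean polytopes in \cite[Theorem 5.1]{BH} records a machine run of their algorithm. We have proved the general result of which that table is an application. We have not repeated the computation, and we make no claim about the speed of an implementation.
\end{enumerate}

\end{document}
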